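# Nonmonotonic localization in spin chains with tilted interactions: a sharp threshold at half the chain length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization of up to 18 spins suggests that a chain with linearly growing ZZ interactions is most localized at an intermediate interaction range $R$. We prove this effect for exact eigenstates in the limit of large length $L$, at any fixed hopping and interaction strength, in the presence of a random field that may vanish as $L$ grows. The mean participation entropy diverges for $R\ll\sqrt L$ and tends to zero for $0<R/L<1/2$. It stays positive for every $R/L>1/2$ and diverges again in the Schwinger limit $R/L\to1$. The localized window therefore ends exactly at $R/L=1/2$, and inside it the critical interaction strength is zero. The lower bounds require no disorder. For the strictly clean chain we find the same threshold in the return probability.

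## I. Introduction

Strong fields and confining interactions can obstruct thermalization without strong disorder. Tilted lattices [1] and the lattice Schwinger model [2,3] are the best-known examples. Most of the evidence is numerical, and it is hard to decide which features survive in long chains.

Mallick and Zakrzewski [4] introduced a family of chains that connects a nearest-neighbor model with linearly growing couplings [5] to a Schwinger-like model. For $L\le18$ they found that the participation entropy of the eigenstates first falls and then rises with the range $R$, and that this persists in a weak quasiperiodic field. They estimated heuristically that the minimum lies at $R_c/L\lesssim0.5$, and conjectured that the critical interaction strength $U_c$ vanishes as $R\to\infty$. The scaling of $R_c$ and the function $U_c(R/L)$ were left open. The related studies known to us concern the ends of this family [3,5,6] and are numerical or perturbative.

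Existing rigorous results do not cover these chains. Stark localization has been proved for a fixed number of particles [7]. At finite density, the multiscale approach of Imbrie [8] gives localization on rare segments [9], under an assumption on level statistics [10,11], or for chains with heavy-tailed weak bonds [11]. These results concern short-range models whose spin flips are weak compared with the disorder. Here the interaction range is extensive, and the disorder may be far weaker than the hopping.

In this article we prove the nonmonotonic behavior for large $L$ and locate the range at which localization is lost. The mechanism is geometric. A hop costs an energy of order $R$ unless both spins at distance $R$ from the bond lie outside the chain, which first happens at $R=L/2$. We use no assumption on level statistics.

One limitation should be stated at once. Our upper bound for eigenstates needs a random field, whose amplitude may be as small as $L^{-1/100}$. The field separates accidentally degenerate levels, a role that it also plays in Ref. [12]. At exactly zero field we prove the lower bounds and a dynamical form of the effect, but no upper bound for eigenstates.

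Section II defines the model. Section III states the results and derives the lower bounds. Section IV proves localization at intermediate range, and Sec. V concludes. Three appendices contain the supporting estimates.

## II. Model

We consider an open chain of even length $L$, with $s_n=2\sigma^z_n=\pm1$ and

$$H=T+H_0+\sum_{n=0}^{L-1}w_ns_n,\tag{1}$$

$$T=-t\sum_{n=0}^{L-2}(\sigma_n^+\sigma_{n+1}^-+\mathrm{h.c.}),\qquad H_0=\frac U4\sum_{l=1}^R\sum_{n=0}^{L-l-1}(n+l)\,s_ns_{n+l}.$$

The couplings $t,U>0$ are fixed, and $|w_n|\le W_0$ for a fixed $W_0$. The clean model of Ref. [4] is the case $w=0$.

Let $\Omega$ be the set of configurations $s$ with zero magnetization, and let $\mathcal D=|\Omega|$. The participation entropy [13] of a normalized state is

$$\mathcal S(\psi)=-\ln\sum_{s\in\Omega}|\psi(s)|^4 .\tag{2}$$

We write $\bar{\mathcal S}(R)$ for its mean over an orthonormal eigenbasis of $H$. Reference [4] keeps only the energy bins whose occupation is at least the $0.9$th power of the largest one. With a fixed number of bins this discards $O(\mathcal D^{0.9})$ states, so the two averages agree up to an exponentially small error.

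It is convenient to use the heights $h_n=\sum_{i\le n}s_i$, which are twice the electric flux of the Schwinger model. We set $s_i=0$ outside the chain. Then

$$H_0=\frac U4\sum_j j\,(h_j-h_{j-1})(h_{j-1}-h_{j-R-1}).\tag{3}$$

Bond $n$ is *flippable* if $s_n\ne s_{n+1}$, that is, if $h_{n-1}=h_{n+1}$. Flipping it exchanges the two spins and changes only $h_n$.

The letters $C,c$ denote positive constants that do not depend on $L$, $R$ or $w$. Throughout, $L$ is sufficiently large.

## III. Results

**Theorem.** Fix any $t,U,W_0>0$.

(i) *Short range.* Let $y=\sqrt L/R\ge1$. For every field $w$, including $w=0$,
$$\bar{\mathcal S}(R)\ge\ln y-\ln\ln(2+y)-C.$$

(ii) *Intermediate range.* Fix $\rho_0>0$. Let the $w_n$ be independent and uniform on $[-W,W]$, where $L^{-1/100}\le W\le W_0$. For each $R$ with $\rho_0L\le R\le L/2-1$, with probability at least $1-CL^{-1/100}$,
$$\bar{\mathcal S}(R)\le CL^{-1/20}.$$

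(iii) *Long range.* Suppose that $\liminf R/L\ge\rho>1/2$. For every sequence of fields, including $w=0$,
$$\liminf_{L\to\infty}\bar{\mathcal S}(R)\ge-\ln\left[\frac2\pi\arcsin\frac{1-\rho}{\rho}\right].$$
The right side is positive for all $\rho>1/2$ and infinite at $\rho=1$.

### A. Localization transition analysis

For the random field of part (ii), with probability tending to one,

$$\bar{\mathcal S}(1)\to\infty,\qquad\bar{\mathcal S}(L/2-1)\to0,\qquad\bar{\mathcal S}(L-1)\to\infty .$$

This proves the nonmonotonicity. The same field is present in all three cases, so the localization cannot be attributed to the field alone.

At a fixed ratio $\rho=R/L>0$, the entropy tends to zero for $\rho<1/2$ and does not for $\rho>1/2$. The threshold does not depend on $t$, $U$ or $W$. Comparing the three parts also shows that, with probability tending to one, every minimizer $R_c$ of $\bar{\mathcal S}$ satisfies

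$$c\sqrt L\le R_c\le\left(\tfrac12+o(1)\right)L .$$

This confirms the upper estimate of Ref. [4] in the presence of the weak field. Since part (ii) holds for every $U>0$, we also have $U_c(R/L)=0$ for $0<R/L<1/2$.

The strictly clean chain shows the same threshold in the return probability $P_s(\tau)=|\langle s|e^{-iH\tau}|s\rangle|^2$.

**Corollary.** Let $w=0$.

- If $R=o(\sqrt L)$, then $P_s(c/R)\to0$ for a fraction $1-o(1)$ of the configurations.
- If $\rho_0L\le R\le L/2-1$, then $P_s(\tau)\ge1-C(1+|\tau|)/\sqrt L$ for a fraction $1-o(1)$ of the configurations.
- If $R/L\to\rho>1/2$, then $P_s(c)\to0$ for a fraction at least $\frac2\pi\arccos\frac{1-\rho}\rho-o(1)$.

### B. Discussion

***Energy cost of a hop.*** Consider a flip of bond $n$. The $R-1$ spins immediately to its left couple to sites $n$ and $n+1$ with strengths that differ by $U/4$. The $R-1$ spins immediately to its right couple equally to both sites. The spin $n-R$ couples only to $n$, and the spin $n+R+1$ only to $n+1$. The diagonal energy therefore changes by

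$$\Delta_n=\frac U2s_n\big[h_{n-1}-h_{n-R}-n\,s_{n-R}+(n+R+1)\,s_{n+R+1}\big]+2s_n(w_{n+1}-w_n).\tag{4}$$

In particular, all differences of values of $H_0$ are multiples of $U/2$. Since $|H_0|\le URL^2/8$, there are at most $RL^2/2+1$ degenerate clusters, as observed for the Schwinger model in Ref. [3]. The exponential growth of their number reported in Ref. [4] cannot continue at large $L$. We therefore work directly with Eq. (4).

***Cheap hops spread the eigenstates.*** The following bound is derived in Appendix A.

**Lemma.** Suppose that $s$ has $\nu$ flippable bonds with $|\Delta_n|\le\Lambda$, where $\Lambda\ge t$. Put $x=t\sqrt\nu/\Lambda$. Then $P_s(\tau)\le C/(\nu t^2\tau^2)$ for $|\tau|\le c/\Lambda$, and every normalized eigenvector satisfies $|\psi(s)|^2\le C\ln(2+x)/x$.

Suppose that a fraction $f$ of $\Omega$ meets this hypothesis. For each $s$, the numbers $|\psi(s)|^2$ sum to one over the eigenbasis. Jensen's inequality then gives

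$$\bar{\mathcal S}\ge-\ln\Big[\frac1{\mathcal D}\sum_{s,\psi}|\psi(s)|^4\Big]\ge-\ln\Big[1-f+C\frac{\ln(2+x)}x\Big].\tag{5}$$

***Short range.*** Let $R\le\sqrt L$. Consider the flippable bonds with $R\le n\le L-R-2$ and $s_{n-R}=s_{n+R+1}$. For these, the bracket in Eq. (4) is at most $2R$ in modulus.

For independent spins the mean number of such bonds is $(L-2R-1)/4$, and changing one spin alters this number by at most four. By the bounded-difference inequality, it exceeds $L/8$ except with probability $e^{-cL}$. Conditioning on zero magnetization costs only a factor $C\sqrt L$. Equation (5) with $\Lambda=t+UR+4W_0$ proves part (i).

***Long range.*** For $R\ge L/2$ there is a central window of bonds, $L-R-1\le n\le R-1$, for which both outer spins in Eq. (4) are missing. There the bracket equals $h_{n-1}$. A bond of this window with $h_{n-1}=h_{n+1}=0$ is flippable and has $|\Delta_n|\le4W_0$. At $R=L-1$ this is the zero-flux resonance condition of Ref. [3].

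For a uniformly chosen configuration the heights form a random-walk bridge. Fix $1-\rho<\alpha<1/2$ and let $a=\lfloor\alpha L\rfloor$, $b=\lfloor(1-\alpha)L\rfloor$. The pair $(h_a,h_b)/\sqrt L$ is asymptotically Gaussian with correlation $\alpha/(1-\alpha)$. Its two entries therefore have opposite signs with limiting probability $\frac1\pi\arccos\frac\alpha{1-\alpha}$.

Reflecting such a path after its first zero in $[a,b]$ produces equally many paths that have a zero there and equal signs at $a$ and $b$. Hence a zero occurs in $[a,b]$ with probability at least

$$\frac2\pi\arccos\frac\alpha{1-\alpha}-o(1).$$

After that first zero the path is a uniform bridge of length at least $cL$. Any fixed number of its next steps stays in the window and converges in law to a simple random walk. By recurrence, that walk makes infinitely many excursions of length two from zero, and each supplies a bond of the required kind.

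We can thus use Eq. (5) with $\Lambda=t+4W_0$ and any fixed $\nu$. Letting $L\to\infty$, then $\nu\to\infty$, and then $\alpha\to1-\rho$ proves part (iii). The first and third statements of the Corollary follow from the same counts and the Lemma.

***Intermediate range.*** For $R\le L/2-1$ the central window is empty. At least one outer spin is always present, and

$$|-n\,s_{n-R}+(n+R+1)\,s_{n+R+1}|\ge R.\tag{6}$$

Typical heights are of order $\sqrt L$, so every hop costs an energy of order $L$. To draw a conclusion about exact eigenstates, we must also control all combinations of hops whose costs cancel. This is done in the next section.

## IV. The presence of weak random disorder

We now prove part (ii). Constants may depend on $\rho_0$ and on a large integer $M$, which is fixed below in terms of $\rho_0$ alone.

### A. Folding the chain

Let $\Omega'$ consist of the configurations with $\max_n|h_n|\le L^{3/5}$, and let $H'$ be the restriction of $H$ to $\Omega'$. The cutoff is removed in Sec. IV D. By Eqs. (4) and (6), $|\Delta_n|\ge cL$ on $\Omega'$.

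Attach $h_n$ and $w_n$ to the *column* with index $\operatorname{dist}(n,R\mathbb Z)$. Each column holds at most $m=\lceil2/\rho_0\rceil+2$ heights. By Eq. (3), each term of

$$D^{(0)}=H_0+\sum_nw_ns_n$$

involves at most two adjacent columns. The long-range chain has become a ladder of bounded width.

An interval $I$ of columns consists of at most $m$ runs of consecutive heights. It therefore admits at most $L^m2^{m|I|}$ restrictions $s_I$ of a configuration. Its *interior* is obtained by deleting any end column that has a neighbor outside $I$.

We call an operator *supported in $I$* if two conditions hold:

- Its entry between $s$ and $s'$ vanishes unless their heights agree outside the interior of $I$.
- When they do agree, the entry depends only on $s_I$, $s'_I$ and the fields attached to $I$.

The constraints defining $\Omega'$ link only adjacent columns. Hence a product is supported in the union of the supports, and operators with disjoint supports commute.

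Let $d(s,s')=\frac12\sum_n|h_n(s)-h_n(s')|$. We define $\|A\|$ as the largest row or column sum of $|A(s,s')|\,e^{d(s,s')}$. This norm is submultiplicative and dominates the operator norm. For vectors we use the Euclidean norm.

### B. The first rotation and the choice of fields

Write $\operatorname{ad}_AX=[X,A]$. Let $A_0$ be the off-diagonal solution of $[D^{(0)},A_0]=-T$. Its local terms have norm $O(1/L)$ and are supported on three columns. We have

$$e^{-A_0}H'e^{A_0}=D^{(0)}+\sum_{j\ge1}\frac j{(j+1)!}\operatorname{ad}_{A_0}^{\,j}T.\tag{7}$$

A *move* is a nonzero change $s\to s+2u$ that alters heights only within $6M$ consecutive columns. There are $O(L)$ moves. We need two facts about the leading term $\frac12[T,A_0]$.

First, its diagonal is $-\sum_nt^2/\Delta_n$, summed over the allowed flips. Dropping the heights and fields from Eq. (4) changes each summand by $O(L^{-7/5})$ and leaves boundedly many possible values. Under a move $u$ the diagonal therefore changes by $g+O(L^{-7/5})$, where $g$ belongs to a set $\mathcal G_u$ of bounded size that does not depend on $w$.

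Second, its off-diagonal entries come only from pairs of bonds at distance $1$, $R$ or $R+1$, because all other pairs commute. We say that $s\in\Omega'$ *activates* $u$ if $s+2u$ is reached by flipping such a pair and $H_0$ changes by at most $8W_0+2$. Let $\pi_u$ be the fraction of $\Omega$ that activates $u$. Appendix B shows that

$$\sum_u\pi_u\le C\sqrt L.\tag{8}$$

Divide $[-W,W]^L$ into equal cubes $B$ with side between $L^{-3}/2$ and $L^{-3}$. At the center of a cube, define

$$\delta_u=\operatorname{dist}\big(2u\cdot w,\tfrac U2\mathbb Z\big).$$

There the move $u$ changes $D^{(0)}$ by at least $\delta_u$ in modulus. Call $u$ *special* if $\delta_u\le L^{-2/3}$, and *strong* if $\delta_u\le L^{-9/10}$. We keep the cubes whose centers satisfy five conditions:

- (a) Special moves $u\ne\pm u'$ are more than $100M$ columns apart.
- (b) $\operatorname{dist}(2u\cdot w+g,\frac U2\mathbb Z)\ge L^{-11/10}$ for all $u$ and all $g\in\mathcal G_u$.
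- (c) $\sum_{u\text{ not strong}}(L\delta_u)^{-2}\le L^{-1/20}$.
- (d) There are at most $L^{1/8}$ strong moves.
- (e) $\sum_{u\text{ strong}}\pi_u\le L^{-1/4}$.

The variable $u\cdot w$ has density at most $C/W$. If $u\ne\pm u'$, the two vectors are linearly independent, and the joint density is at most $C/W^2$. Rounding to the centers shifts these variables by only $O(L^{-3})$.

By union bounds and Markov's inequality, (a) fails with probability at most $CL^{-1/3}W^{-2}$. Conditions (b) to (e) fail with probabilities at most $C/W$ times $L^{-1/10}$, $L^{-1/20}$, $L^{-1/40}$ and $L^{-3/20}$, respectively. The total is $O(L^{-1/100})$. From now on we fix a cube that has been kept.

### C. Diagonalization

***Moves that are not special.*** Say that a sum of local terms has *order* $j$ if the terms are supported on at most $6j$ columns and have norm $O(L^{-1-(j-1)/3})$. The $j$th term of Eq. (7) has order $j$.

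For $j=1,\dots,M$ in turn, conjugate by $e^{A_j}$. Here $[D^{(0)},A_j]$ is chosen to cancel the off-diagonal entries of order $j$ that belong to moves that are not special. The denominators are at least $L^{-2/3}/2$, and dividing by them does not enlarge supports. Thus the terms of $A_j$ have norm $O(L^{-j/3})$ and are supported on at most $6j$ columns. Each commutator with $A_j$ raises the order by $j$.

With $Q_r=e^{A_0}e^{A_1}\cdots e^{A_M}$ we obtain

$$Q_r^{-1}H'Q_r=D^{(0)}+Z+\sum_{j>M}V^{(j)}.\tag{9}$$

The operator $Z$ has only diagonal and special entries. These agree with the corresponding entries of $\frac12[T,A_0]$ up to local terms of size $O(L^{-4/3})$.

The terms of $V^{(j)}$ are supported on at most $6j$ columns and have norm at most $(CL^{-1/3})^j$. Indeed, a further commutator can be attached to a term supported in $I$ in at most $C|I|$ ways, and the resulting factorial is cancelled by the factorial in the exponential series. All these bounds hold, with analyticity in $w$, within complex distance $cL^{-2/3}$ of the center of $B$ in the maximum norm.

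***Special moves.*** By (a), the operator $D^{(0)}+Z$ reduces to independent two-level problems, one for each special pair $\pm u$. Let $\delta$ be the detuning between $s$ and $s+2u$, and let $v$ be their coupling. Condition (b) gives

$$|\delta|\ge\tfrac12L^{-11/10},\qquad|v|\le C/L.$$

Rotate each such pair by $\theta=\frac12\arctan(2v/\delta)$, with the sign that diagonalizes it. The rotations for different special pairs have disjoint supports of at most $20M$ columns. Call their product $Q_s$. The operator

$$D=Q_s^{-1}(D^{(0)}+Z)Q_s$$

is diagonal, and its terms are supported on at most $20M$ columns. Within complex distance $L^{-3}$ of $B$, the ratio $2v/\delta$ varies by $o(1)$ about a real value. The rotations are therefore analytic and bounded there.

Cauchy's estimate gives $\partial Z/\partial w_n=O(L^{-1/3})$. The expectation of the $n$th spin in $Q_s|s\rangle$ is either $s_n$ or $s_n\cos2\theta$, and $\cos2\theta\ge cL^{-1/10}$. The Hellmann–Feynman formula now yields

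$$s_n\frac{\partial D(s)}{\partial w_n}\ge cL^{-1/10}-CL^{-1/3}\ge\frac1L\qquad(w\in B).\tag{10}$$

***The remainder.*** Group the columns into $N\ge cL$ consecutive *blocks* of $50M$ columns, the last possibly shorter. Define supports in blocks as for columns. An interval $I$ of blocks has at most $L^mq^{|I|}$ restrictions, where $q=2^{50mM}$.

Conjugation by $Q_s$ widens a term of $V^{(j)}$ by at most $40M$ columns and multiplies its norm by at most $C^j$. We can thus assign it to an interval of $\min(\lceil10j/M\rceil,N)$ blocks. This gives

$$\widetilde H=(Q_rQ_s)^{-1}H'Q_rQ_s=D+\sum_{|I|\ge10}V_I,\qquad\|V_I\|\le L^{-K|I|},\tag{11}$$

with $K=M/50$. Each term of $D$ is supported on two adjacent blocks, and $\|D\|\le L^4$. These bounds hold analytically within distance $L^{-3}$ of $B$.

**Proposition.** There is a constant $C_m$, depending only on $m$, with the following property. Assume Eqs. (10) and (11), the bounds just listed, and $K\ge C_m\ln\ln q$. For uniform $w\in B$, with probability at least $1-1/L$, there are an orthogonal matrix $Y$ and a real diagonal matrix $F$ such that

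$$\|Y-1\|\le\frac1L,\qquad\|Y^{-1}\widetilde HY-F\|\le L^{-N},\qquad\min_{s\ne s'}|F(s)-F(s')|\ge5^{-L}.$$

The proof is in Appendix C. Since $K$ is linear in $M$ while $\ln\ln q$ is logarithmic, we can fix $M$ so that the Proposition applies.

### D. Participation entropy of the eigenstates

Let $\phi_s=Q_rQ_sY|s\rangle$, and let $Q_b$ be the product of the strong rotations alone. We first show that

$$\|\phi_s-Q_b|s\rangle\|\le CL^{-1/40}\qquad\text{for every }s\in\Omega'.\tag{12}$$

The operator $Q_rQ_sQ_b^{-1}$ is a product of $M+2$ exponentials of antisymmetric generators $G$. These are $A_0,\dots,A_M$ and the generator of the special rotations that are not strong. By telescoping, it suffices to bound $\|GQ_b|s\rangle\|$ for each of them.

Split $G$ by moves. By (d), only $O(L^{1/8})$ of its terms overlap a strong rotation, and each of these has norm $O(L^{-1/3})$. The other terms commute with $Q_b$ and send $|s\rangle$ to mutually orthogonal vectors. Their squared norms add up to:

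- $O(L^{-1})$ for $A_0$;
- $O(L^{-1/3})$ for $A_j$ with $j\ge2$;
- $O(L^{-1/20})$ for $A_1$ and for the last generator, by (c), since each term is $O(1/(L\delta_u))$.

This proves Eq. (12).

The vector $Q_b|s\rangle$ has at most $2^{L^{1/8}}$ nonzero components. Hence $\mathcal S(\phi_s)\le L^{1/8}+2$ for every $s$.

Suppose next that $s$ activates no strong move. For each strong move, either $|\delta|\ge1$ or $v=O(L^{-4/3})$. All the angles are then $O(L^{-7/30})$, and their sum is $O(L^{-13/120})$. Equation (12) gives $\|\phi_s-|s\rangle\|\le CL^{-1/40}$, so $\mathcal S(\phi_s)\le CL^{-1/20}$. By (e), the remaining configurations form a fraction at most $L^{-1/4}$. Therefore

$$\frac1{\mathcal D}\sum_{s\in\Omega'}\mathcal S(\phi_s)\le CL^{-1/20}+CL^{-1/8}.\tag{13}$$

It remains to pass to exact eigenvectors of $H$. By Hoeffding's inequality, all but a fraction $\epsilon\le e^{-cL^{1/5}}$ of $\Omega$ satisfies $\max|h_n|\le L^{3/5}/2$. The heights change by one per site, so such an $s$ lies at distance $d\ge cL^{6/5}$ from every configuration on which the cutoff acts. Since $\|Q_rQ_sY\|\le e^{CL}$ in the weighted norm, the amplitude of $\phi_s$ on those configurations is at most $e^{CL-cL^{6/5}}$. Consequently,

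$$\|(H-F(s))\phi_s\|\le L^{-cL}.$$

The intervals of radius $6^{-L}$ around these values $F(s)$ are disjoint, and each contains an eigenvalue of $H$. There are $(1-\epsilon)\mathcal D$ of them, so at most $\epsilon\mathcal D$ contain more than one eigenvalue, counted with multiplicity. In each of the others, the eigenvector equals $\phi_s$ up to a phase and an error $O(6^LL^{-cL})$.

The sum in Eq. (2) is at least $2^{-L}$, so this error changes $\mathcal S$ by less than $1/L$. The at most $2\epsilon\mathcal D$ remaining eigenvectors have $\mathcal S\le L$. Together with Eq. (13), this proves part (ii).

***The clean chain.*** For $w=0$ we use only Eq. (7). Both $A_0|s\rangle$ and the off-diagonal part of $\frac12[T,A_0]|s\rangle$ have $O(L)$ orthogonal components of size $O(1/L)$. The terms with $j\ge2$ have total norm $O(1/L)$. Thus $e^{A_0}|s\rangle$ lies within $C/\sqrt L$ of $|s\rangle$ and is an approximate eigenvector with residual $C/\sqrt L$. The cutoff is removed as above. Duhamel's formula then gives the second statement of the Corollary.

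## V. Conclusion

We have shown that the nonmonotonic localization found in Ref. [4] persists for arbitrarily long chains at every interaction strength, when a random field of vanishing amplitude is present. For $0<R/L<1/2$, almost every eigenstate approaches a single spin configuration. Beyond $R/L=1/2$, a central window of bonds loses the large energy cost of hopping, and the zeros of the electric flux restore a finite participation entropy.

The exponents are not optimized, and the estimates become effective only far beyond numerically accessible sizes. We have not located the minimizer inside the window where the entropy vanishes. We also make no upper bound claim for eigenstates at $w=0$ or in a quasiperiodic field. At $w=0$, rare pairs of hops are exactly resonant, so the entropy need not tend to zero there.

## Appendix A: Proof of the Lemma

Regard the heights as separate tensor factors, so that $|s\rangle$ is a product state. Pass to the interaction picture with respect to the diagonal part of $H$. By Eq. (3), the flip of $h_n$ has operator norm $t$ and acts only on $h_n$ and its neighbors $n\pm1$, $n\pm R$, $n\pm(R+1)$. The graph with these edges has degree at most six, and a ball of radius $k$ has $O(k^2)$ vertices.

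Let $f_n$ project onto $h_n\ne h_n(s)$, and let $f_n(\tau)=\sum_kf_n^{(k)}$ be its Dyson series. As in the Lieb–Robinson argument [14], the $k$th term contains at most $C^kk!$ nonzero nested commutators, integrated over a simplex of volume $|\tau|^k/k!$. Hence $f_n^{(k)}$ has operator norm at most $(Ct|\tau|)^k$ and acts within distance $2k$ of $n$.

For each of the $\nu$ given bonds and $|\tau|\le\tau_1=c/\Lambda$,

$$\langle s|f_n(\tau)|s\rangle=t^2\Big|\int_0^\tau e^{i\Delta_n\tau'}d\tau'\Big|^2+O(t^3|\tau|^3)\ge\frac{t^2\tau^2}4 .$$

Let $X$ be the sum of $f_n(\tau)$ over these bonds. We have $f_n^{(0)}|s\rangle=0$, and operators with disjoint supports are uncorrelated in $|s\rangle$. Therefore

$$\operatorname{Var}X\le C\nu\sum_{k,k'\ge1}(k+k')^2(Ct|\tau|)^{k+k'}\le C\nu t^2\tau^2 .$$

A return to $s$ implies $X=0$, so Chebyshev's inequality gives $P_s(\tau)\le C/(\nu t^2\tau^2)$. Finally, for an eigenvector $\psi$ of energy $E$,

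$$|\psi(s)|^2\le\Big\|\frac1{\tau_1}\int_0^{\tau_1}e^{-i(H-E)\tau}|s\rangle\,d\tau\Big\|^2\le\frac2{\tau_1}\int_0^{\tau_1}\sqrt{P_s(\tau)}\,d\tau\le C\frac{\ln(2+x)}x .$$

The last step also uses $P_s\le1$.

## Appendix B: Resonant pairs of hops

Consider flips of two bonds $n<n'$ with $n'-n\in\{1,R,R+1\}$, in either order. By Eq. (4), they change $H_0$ by

$$\frac U2\big[\pm(h_n-h_{n-R})\pm(h_{n'}-h_{n'-R})\big]$$

plus a term that takes boundedly many values for given $n,n'$. If $n'=n+1$, one spin passes two opposite spins, and the two signs agree.

Put $k=n$ if $n'=n+1$, and $k=n+R$ otherwise. In both cases, activation confines $h_k$ to a set of bounded size determined by $h_{k-R}$ and $h_{k-2R}$.

Condition on the heights up to $k-R$, with $|h_{k-R}|\le L^{3/5}$. Then $h_k$ is an affine function of a hypergeometric variable with variance at least $c\min(R,k+1,L-1-k)$. The largest atom of a hypergeometric law is at most $C$ divided by its standard deviation. Summing over $k$ and over the boundedly many types of pairs proves Eq. (8).

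## Appendix C: Proof of the Proposition

We use successive Schrieffer–Wolff rotations. The general strategy comes from Refs. [8,9]. So do the decomposition of generators into triads and the separate treatment of denominators in redundant parts of a diagram. In our setting the powers of $L$ in Eq. (11) allow us to exclude resonances altogether.

In this appendix $C$ depends only on $m$. We set $\gamma=L^{-K}$ and take $L\ge q$.

### 1. The iteration

Let $\ell_0=10$ and $\ell_{k+1}=\lfloor3\ell_k/2\rfloor$. We stop at the first $k$ with $\ell_k\ge N/2$. Then $\ell_k\le0.7\,\ell_{k+1}$ and $\sum_k1/\ell_k\le1$, and there are at most $3\ln L$ steps.

Starting from $\widetilde H$, at step $k$ we have

$$\widetilde H_k=D+\sum_{|J|<\ell_k}E_J+\sum_{|I|\ge\ell_k}V_{k,I},\qquad\|V_{k,I}\|\le\gamma^{0.9|I|}.\tag{C1}$$

The $E_J$ are diagonal. We call $k$ the *level* of $V_{k,I}$.

For $\ell_k\le|I|<\ell_{k+1}$, define $E_I$ to be the diagonal part of $V_{k,I}$. Let $V^a$ be the sum of the corresponding off-diagonal parts, and let $V^b$ be the sum of the longer terms. Put $F_k=D+\sum_{|J|<\ell_{k+1}}E_J$, and solve $[F_k,X_k]=-V^a$ for an off-diagonal $X_k$. Conjugation by $e^{X_k}$ gives

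$$\widetilde H_{k+1}=F_k+V^b+\sum_{j\ge1}\Big[\frac j{(j+1)!}\operatorname{ad}_{X_k}^{\,j}V^a+\frac1{j!}\operatorname{ad}_{X_k}^{\,j}V^b\Big].\tag{C2}$$

We next split $X_k$ into local pieces. Consider an entry $(s,s')$ of the term of $V^a$ supported in $I$. For an interval $J\supset I$, let $\Delta_J$ be the difference $F_k(s)-F_k(s')$ computed with only those $E_{J'}$ that have $J'\subset J$.

Write $\Delta_{ij}$ for $\Delta_J$ when $J$ extends $I$ by $i$ blocks to the left and $j$ blocks to the right. The full inverse denominator is the telescoping sum of the backward differences of $1/\Delta_{ij}$ in $i$ and $j$, with no difference taken in an index equal to zero. Only $i,j<\ell_{k+1}$ contribute.

For $i,j>0$, put $z=\Delta_{i-1,j-1}$, $\Delta_{i,j-1}=z+\alpha$, $\Delta_{i-1,j}=z+\beta$ and $\Delta_{ij}=z+\alpha+\beta+\zeta$. The double difference is

$$-\frac\zeta{\Delta_{ij}(z+\alpha)}+\frac{\alpha\beta}{z\,\Delta_{ij}(z+\alpha)}+\frac{\beta(\alpha+\zeta)}{z\,\Delta_{ij}(z+\beta)}.\tag{C3}$$

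Here $\alpha$ contains terms $E_{J'}$ that meet $I$ and reach the left end of $J$. Similarly, those in $\beta$ reach the right end, and $\zeta$ comes from $E_J$ itself. Single differences are handled by $1/z'-1/z=(z-z')/(zz')$.

Each piece of $X_k$ supported in $J$ is therefore a sum of at most $CL^4$ *triads*. A triad is one entry of $V_{k,I}$, multiplied by at most two entries of terms $E_{J'}$ and divided by at most three denominators. The intervals of its factors together cover $J$.

Expand Eq. (C2) into nested commutators of local pieces. A nonzero commutator has connected support. If that support has length at least $\ell_{k+1}$, we assign the commutator to it. Otherwise we assign it to an interval of length $\ell_{k+1}$ that contains the support. The sum of these short commutators at a given interval is called a *seed*. The initial terms $V_{0,I}$ are also seeds. This defines $V_{k+1,I}$.

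### 2. Denominators

A denominator of level $k$ is a function $\Delta_J(s,s')$ with $|J|\le3\ell_{k+1}$, where $s\ne s'$ differ only in the interior of $J$. There are at most $L^{2m+2}q^{9\ell_k}$ of them. Our first condition at step $k$ is that they all satisfy

$$|\Delta_J|\ge r_k:=L^{-2m-10}q^{-9\ell_k}.\tag{C4}$$

Choose nested dyadic partitions of $B$ into cells of side $\eta_k\in[r_k/(4L^8),\,r_k/(2L^8)]$, and set $\eta_{-1}=L^{-3}$. Let $B_k$ be the set of $w\in B$ that satisfy conditions (C4) and (C6) below at all steps before $k$. The induction hypothesis is that Eq. (C1) holds, with analyticity, within complex distance $\eta_{k-1}$ of $B_k$.

A term $E_J$ created at step $j\le k$ is bounded by $\gamma^{0.9\ell_j}$ on a neighborhood of radius $\eta_{j-1}\ge L^{-C\ell_j}$. By the Schwarz lemma, for large $K$, the total contribution of such terms to a denominator changes by at most $L^{-10}\|w-w'\|_\infty$. This holds for $w\in B_k$ and $w'$ in the above neighborhood.

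For probability estimates, we extend this contribution from $B_k$ to a real function on $B$ with the same Lipschitz constant [15]. Every denominator is then $L^8$-Lipschitz on $B$. If (C4) holds at $w\in B_k$, Cauchy's estimate shows that the original analytic denominators of level $k$ keep at least half their modulus within complex distance $\eta_k$ of $w$.

We need a bound on joint densities. Take $a$ denominators whose height changes lie in the interiors of $a$ disjoint intervals. For each, select a site $n_i$ at which $s$ and $s'$ differ, and fix all the other fields.

The contribution of $D$ to the $i$th denominator does not depend on the other selected fields. By Eq. (10), it is monotone in $w_{n_i}$ with slope at least $2/L$ in modulus. The map from the selected fields to the denominators therefore has an inverse that is $L$-Lipschitz in the maximum norm. For $w$ uniform in a cube of side $\eta$ inside $B$, it follows that

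$$\text{the joint density of the $a$ denominators is at most }(L/\eta)^a.\tag{C5}$$

Taking $a=1$ shows that (C4) fails with probability at most $4L^{-4}$.

Under (C4) we have $r_k^{-1}\le L^{C\ell_k}$. For large $K$, the norms of the pieces of $X_k$ then sum to at most $\gamma^{0.8\ell_k}$. The norms of all commutators in Eq. (C2) sum to at most $\gamma^{1.6\ell_k}$. Every seed on an interval $J$ thus has norm at most $\gamma^{|J|}$.

### 3. Diagrams

To recover Eq. (C1) at the next step, we expand an entry of $V_{k+1,I}$ into ordered products of entries. Each factor is marked *open* or *closed*. Initially there is a single open factor. For $j=k,k-1,\dots,0$, perform two operations.

1. Expand every open factor of level $j+1$ that is not a seed, using Eqs. (C2) and (C3). The result is a seed, a term passed on from level $j$, or a product of a level-$j$ term and triads. Mark the new factors open. An entry of $E_J$ counts as an entry of the term $V_{j',J}$ that defined it.
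2. Close factors, by a fixed rule, until the intervals of the open factors form a minimal cover of $I$. Closed factors are never expanded.

We call the resulting products *diagrams*. Their numerical coefficients have modulus at most one. All their final open factors are seeds.

Consider a triad created at stage $j$, with main factor $V_{j,J}$. If this factor is closed at that same stage, we bound the denominators of the triad by (C4). This costs at most $(2/r_j)^3\le\gamma^{-0.1|J|}$. Otherwise we say that the denominators are *retained*.

Let $n_o$ and $n_c$ be the total lengths of the final open and closed factors, and let $n=n_o+n_c$. The covering property gives $n_o\ge|I|$. Including the weight $e^d$, and leaving out the retained denominators, a diagram is bounded by $\gamma^{n_o+0.8n_c}$. Here we used the bound on seeds for open factors and the induction hypothesis for closed ones.

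There are at most $L^{Cn}$ diagrams of total length $n$, counting also the choice of the entry of $V_{k+1,I}$. To see this, view a diagram as a tree and contract the steps at which a term is only passed on. The tree has at most $n/10$ leaves and $n/5$ vertices. Each vertex needs at most $L^C$ choices of intervals, levels, position in a commutator and term in Eq. (C3).

All configurations in the diagram are fixed by the starting restriction to $I$ and the change that each final factor makes within its own interval. This gives at most $L^{Cn}$ further choices. The list of diagrams does not depend on $w$.

Give a retained denominator of level $j$ the *cost*

$$\chi=\frac1{\max\{r_j,\min(1,|\Delta|)\}}.$$

Our second condition at step $k$ is that every diagram satisfies

$$\prod_{\text{retained}}\chi\le\gamma^{-n/50}.\tag{C6}$$

Under (C4) and (C6), each diagram is at most

$$2^n\gamma^{0.98n_o+0.78n_c}\le2^n\gamma^{0.9|I|+0.08n}$$

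within distance $\eta_k$ of $B_{k+1}$. The factor $2^n$ accounts for the complex shift of the denominators. Summing over diagrams proves Eq. (C1) at step $k+1$ when $K$ is large.

### 4. Probability of the second condition

Fix a diagram. In a minimal cover ordered from left to right, the odd intervals are pairwise disjoint, and so are the even ones. Choose $p\le C\ln\ln q$ so that $27(0.7)^p\ln q\le1$.

Divide the retained denominators into $6p$ families according to three labels: the level modulo $p$, the parity of the main factor in the cover at that stage, and the position of the denominator within its triad. In one family, the $a_j$ denominators of level $j$ belong to disjoint intervals of length at least $\ell_j$. Hence $a_j\le|I|/\ell_j$, and Eq. (C5) applies to them.

Replace each cost of level $j$ by its supremum $\hat\chi$ over the cell of side $\eta_j$ that contains $w$. The Lipschitz bound gives $\chi\le\hat\chi\le2\chi$.

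Let $j$ be the highest level in the family, and condition on a cell of side $\eta_{j-p}$. All the lower-level costs $\hat\chi$ in the family are constant on this cell. Equation (C5) bounds the conditional mean of the product of $\hat\chi^{1/2}$ at level $j$ by

$$\big[2(1+4L/\eta_{j-p})\big]^{a_j}\le\big(L^Cq^{9\ell_{j-p}}\big)^{a_j}.$$

For $j<p$ we use the whole cube $B$, and the factor involving $q$ is absent.

Repeat this for the lower levels. We have $\sum_ja_j\le|I|$ and $\sum_ja_j\ell_{j-p}\le3(0.7)^p|I|\ln L$. By the choice of $p$,

$$\mathbb E\prod_{\text{one family}}\chi^{1/2}\le L^{C|I|}.$$

Hölder's inequality over the $6p$ families gives $\mathbb E\prod_{\text{retained}}\chi^{1/(12p)}\le L^{C|I|}$. By Markov's inequality, the diagram violates (C6) with probability at most

$$L^{Cn-Kn/(600p)}.$$

If $K\ge C_m\ln\ln q$ with $C_m$ large, the sum over all diagrams and intervals is at most $L^{-3}$ per step. Over all steps, conditions (C4) and (C6) therefore fail with probability $O(L^{-3}\ln L)$.

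### 5. The last step

Let $k_*$ be the stopping index. Set $Y=e^{X_0}\cdots e^{X_{k_*-1}}$ and $F=F_{k_*-1}$. Then

$$\|Y-1\|\le2\sum_k\gamma^{0.8\ell_k}\le\frac1L .$$

By Eq. (C1), the remaining terms have total norm at most $N^2\gamma^{0.45N}\le L^{-N}$.

The argument for Eq. (C5) also applies to each difference $F(s)-F(s')$. A union bound over at most $4^L$ pairs shows that some difference is smaller than $5^{-L}$ in modulus with probability at most $4L^4(4/5)^L$. This completes the proof.
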